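\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cH}{\mathcal{H}^{n-1}}

\begin{document}
\small

\title{\bf Extremal moments of the Cram\'er transform\\ of log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $\Lambda_\mu^*$ be the Cram\'er transform of a log-concave probability measure $\mu$ on $\R^n$. We show that
$\Lambda_\mu^*-2$, viewed as a random variable under $\mu$, is stochastically dominated by the Cram\'er transform of the
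uniform measure on the Euclidean ball. It follows that, for every $0<a<1$, the supremum over $\mu$ of
$\E_\mu\exp\big(\frac{2a}{n+1}\Lambda_\mu^*\big)$ equals $\Gamma(1-a)\Gamma(\frac n2+1)/\Gamma(\frac n2+1-a)$ up to a
factor $e^{4/(n+1)}$. The shift by $2$ can be omitted for convex bodies and, if $n\gr2$, for each log-concave measure at
all sufficiently high levels. We also determine the exact uniform lower threshold for the expected measure of random polytopes,
and we show that a sequence of log-concave measures need not have a sharp threshold.
\end{abstract}

\section{Introduction}

This article is concerned with the question of how large the Cram\'er transform of a log-concave probability measure
$\mu$ on $\R^n$ can be at a point sampled from $\mu$. The log-Laplace transform and the Cram\'er transform of $\mu$ are the convex functions
$$\Lambda_\mu(\xi)=\ln\int_{\R^n}e^{\langle\xi,z\rangle}d\mu(z)\qquad\text{and}\qquad
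\Lambda_\mu^*(x)=\sup_{\xi\in\R^n}\{\langle x,\xi\rangle-\Lambda_\mu(\xi)\}.$$
We write $\mu_K$ for the uniform probability measure on a convex body $K$, and $D_n$ for the centered Euclidean ball of volume $1$.

The question comes from the study of the random polytope $K_N={\rm conv}\{X_1,\ldots,X_N\}$, where the $X_i$ are independent with law $\mu$.
Brazitikos, Giannopoulos and Pafis \cite{BGP} proposed $\E_\mu(\Lambda_\mu^*)$ as the value of $\ln N$ at which $\E_{\mu^N}[\mu(K_N)]$
passes from $0$ to $1$. In their approach, the width of the transition is controlled by
$\beta(\mu)={\rm Var}_\mu(\Lambda_\mu^*)/(\E_\mu(\Lambda_\mu^*))^2$. The link is provided by the half-space depth $\varphi_\mu(x)$,
the infimum of $\mu(H)$ over all closed half-spaces $H$ containing $x$. By Markov's inequality, $\varphi_\mu\ls e^{-\Lambda_\mu^*}$.

Giannopoulos and Tziotziou \cite{GT} proved that $\Lambda_\mu^*$ is exponentially integrable for every log-concave $\mu$. Their estimates are
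\begin{equation}\label{eq:GT}
\E_\mu\exp\Big(\frac{\Lambda_\mu^*}{16n}\Big)\ls2\exp\Big(\frac{n\ln n}{16}\Big)\qquad\text{and}\qquad
\|\Lambda_\mu^*\|_{L^2(\mu)}\ls Cn\ln n.
\end{equation}
Pafis has since improved this result in two directions. In \cite{Pafis-1} he showed that
$\mu(\{\Lambda_\mu^*>Cn(\ln n+s)\})\ls e^{-s}$ for all $s\gr0$, where $C$ is an absolute constant, and that convex bodies satisfy
\begin{equation}\label{eq:Pafis}
\E_{\mu_K}\exp\Big(\frac bn\Lambda_{\mu_K}^*\Big)\ls2^b\,\Gamma(1-b)\,n^b,\qquad0<b<1.
\end{equation}
His cap covering theory \cite[Theorem~1.4]{Pafis-2} implies that $\mu(\{\varphi_\mu\ls s\})\ls C_ns^{2/(n+1)}$, with an unspecified
constant $C_n$ depending on the dimension. Hence $\E_\mu\exp\big(\frac{2a}{n+1}\Lambda_\mu^*\big)$ is finite for all $a<1$, and the ball
shows that this range cannot be extended.

These results settle which exponential moments are finite, but not how large they can be. We show that, in every dimension and at every level,
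the ball is the worst case up to an additive error of $2$ in $\Lambda_\mu^*$. For comparison, $\Lambda_{\mu_{D_n}}^*$ has mean of order $n\ln n$ and
standard deviation of order $n$.

\begin{theorem}\label{th:main}
Let $\mu$ be a log-concave probability measure on $\R^n$, $n\gr1$. For every $t\gr0$,
\begin{equation}\label{eq:main}
\mu(\{\Lambda_\mu^*\ls t+2\})\gr\Big(1-e^{-\frac{2t}{n+1}}\Big)^{n/2}\gr\mu_{D_n}(\{\Lambda_{\mu_{D_n}}^*\ls t\}).
\end{equation}
If $\mu$ is the uniform measure on a convex body, then $\mu(\{\Lambda_\mu^*\ls t\})\gr\mu_{D_n}(\{\Lambda_{\mu_{D_n}}^*\ls t\})$.
\end{theorem}

For $n\gr2$, Bernoulli's inequality gives the explicit tail bound
\begin{equation}\label{eq:tail}
\mu(\{\Lambda_\mu^*>t\})\ls\frac n2\exp\Big(-\frac{2(t-2)}{n+1}\Big),\qquad t\in\R.
\end{equation}
Theorem~\ref{th:main} also determines the largest exponential moments up to a factor $1+O(1/n)$, uniformly in the whole range of exponents. Set
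$$A_n(a)=\frac{\Gamma(1-a)\,\Gamma(\frac n2+1)}{\Gamma(\frac n2+1-a)}\qquad\text{and}\qquad H_{n/2}=\int_0^1\frac{1-s^{n/2}}{1-s}\,ds.$$

\begin{theorem}\label{th:moments}
For all $n\gr1$ and $0<a<1$,
$$A_n(a)\ls\sup_\mu\,\E_\mu\exp\Big(\frac{2a}{n+1}\Lambda_\mu^*\Big)\ls e^{\frac{4a}{n+1}}A_n(a)
\qquad\text{and}\qquad0\ls\sup_\mu\,\E_\mu(\Lambda_\mu^*)-\frac{n+1}2H_{n/2}\ls2,$$
where the suprema are over all log-concave probability measures on $\R^n$. Moreover,
$\|\Lambda_\mu^*\|_{L^p(\mu)}\ls\|\Lambda_{\mu_{D_n}}^*\|_{L^p(\mu_{D_n})}+2$ for every such $\mu$ and every $p\gr1$.
\end{theorem}

Since $A_n(a)\ls\Gamma(1-a)(\frac n2+1)^a$, the exponential moment in \eqref{eq:GT} is at most $Cn^{1/32}$. For $n\gr2$, the one in \eqref{eq:Pafis} is at most
$Cn^{b/2}$, and this holds for all log-concave measures. Both orders are optimal.

We prove these two theorems in Section~\ref{sec:3}. The level set $B_t(\mu)=\{\Lambda_\mu^*\ls t\}$ consists of the barycenters of the measures
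whose entropy relative to $\mu$ is at most $t$. For convex bodies, this description allows us to use Steiner symmetrization, as we do in Section~\ref{sec:2}.
That argument needs the density to be constant along chords. We therefore replace the conditional laws of $\mu$ on the lines parallel to $e_n$ by shifted exponential
laws, at a cost of $1$ in the level $t$. The new measure is log-concave, and it is uniform on each section of its support orthogonal to $e_n$.
We apply the result for convex bodies to these sections and combine them by the Brunn--Minkowski inequality. This costs another $1$.

Section~\ref{sec:4} contains three further results. It was shown in \cite{GT} that $N\gr\exp(Cn\ln n)$ points are enough for
$\E_{\mu^N}[\mu(K_N)]$ to tend to $1$, uniformly in $\mu$. We find the exact form of this uniform threshold. To this end we extend to log-concave measures,
at the price of one additional point, Groemer's theorem \cite{Groemer} that $\E_{\mu_K^N}[\mu_K(K_N)]$ is smallest when the convex body $K$ is a ball.

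\begin{theorem}\label{th:threshold}
For every log-concave probability measure $\mu$ on $\R^n$ and every $N>n$,
$$\E_{\mu^{N+1}}[\mu(K_{N+1})]\gr\E_{\mu_{D_n}^N}[\mu_{D_n}(K_N)].$$
If $x>0$ is fixed and $N=\lceil(n/(2x))^{n/2}\rceil$, then $\inf_\mu\E_{\mu^N}[\mu(K_N)]\to e^{-x}$ as $n\to\infty$.
\end{theorem}

The approach of \cite{BGP} would give a sharp threshold for every sequence of log-concave measures if $\beta(\mu)$ tended to $0$ uniformly as
$n\to\infty$; see the discussion in \cite{GT}. For convex bodies, Pafis \cite{Pafis-1} established a sharp threshold under the assumption that
$\E_{\mu_K}(\Lambda_{\mu_K}^*)/n\to\infty$. We show that for log-concave measures some assumption is necessary.

\begin{theorem}\label{th:example}
There exist log-concave probability measures $\mu_n$ on $\R^n$, $n\gr3$, such that $\E_{\mu_n}(\Lambda_{\mu_n}^*)/n$ and $\beta(\mu_n)$ have positive
finite limits. Moreover, for every fixed $0<x<1$ and $N=\lceil(e^x/x)^{n/2}\rceil$,
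$$\E_{\mu_n^N}[\mu_n(K_N)]\longrightarrow e^{-x}\qquad\text{as }n\to\infty.$$
\end{theorem}

Thus, on the scale of $\ln N$, both the location and the width of the transition are of order $n$.

Finally, one would like to replace $2$ by $0$ in \eqref{eq:main} for all $\mu$ and all $t$. We have not been able to prove or disprove this.
We do prove it for each fixed $\mu$ when $t$ is large, and we identify the extremal measures. If $\mu$ has support $K$ and
upper semicontinuous density $f$, define
$${\rm as}(\mu)=\int_{\partial K}f(x)^{\frac{n-1}{n+1}}\kappa(x)^{\frac1{n+1}}\,d\cH(x),$$
where $\kappa$ is the generalized Gauss curvature of $\partial K$. For positive continuous densities on convex bodies, this weighted affine surface area
is known to govern the asymptotics of weighted floating bodies; see \cite{BLW}.

\begin{theorem}\label{th:critical}
Let $\mu$ be a log-concave probability measure on $\R^n$, $n\gr2$. Then
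$$\limsup_{t\to\infty}\frac{\mu(\{\Lambda_\mu^*>t\})}{\mu_{D_n}(\{\Lambda_{\mu_{D_n}}^*>t\})}\ls\frac{{\rm as}(\mu)}{{\rm as}(\mu_{D_n})}\ls1,$$
and the second inequality is strict unless $\mu$ is the uniform measure on an ellipsoid.
\end{theorem}

\section{Level sets of the Cram\'er transform}\label{sec:2}

The symbol $|\cdot|$ stands for the Euclidean norm and for Lebesgue measure in the appropriate dimension. The Euclidean unit ball is $B_2^n$ and its volume is $\omega_n$.
The support function and the polar of a convex set $K$ are $h_K$ and $K^\circ$. Throughout the article,
$$m=\frac{n+1}2,\qquad F_n(t)=(1-e^{-t/m})^{n/2},\qquad M_n(t)=\mu_{D_n}(B_t(\mu_{D_n}))\qquad(t\gr0),$$
and $M_n(t)=0$ for $t<0$.

All log-concave measures are assumed to be full-dimensional. Such a probability measure $\mu$ has an upper semicontinuous log-concave density $f$, and
\begin{equation}\label{eq:decay}
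f(x)\ls Ae^{-B|x|}
\end{equation}
for some $A,B>0$ (see \cite[Lemma~2.2.1]{BGVV}). Its marginals are log-concave as well. If $T$ is an invertible affine map, then
$B_t(T_*\mu)=T(B_t(\mu))$, so no centering assumption is needed. We shall also use the following consequence of the definitions: if $\nu$ is a
probability measure and $\eta>0$, then
\begin{equation}\label{eq:monotone}
\mu\gr\eta\nu\quad\Longrightarrow\quad\Lambda_\mu^*\ls\Lambda_\nu^*+\ln(1/\eta).
\end{equation}
Our general references are \cite{Schneider} for convex bodies and \cite{BGVV} for log-concave measures.

\subsection{Level sets and relative entropy}

If the random vector $X$ has law $\nu\ll\mu$, we set $\Ent(X|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$, and otherwise $\Ent(X|\mu)=\infty$. We also write
$\Ent(X|f)$ when $\mu$ has density $f$. The following properties are standard. Relative entropy does not change when the same injective Borel map
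is applied to $X$ and to $\mu$. One has $\Ent((X_1,X_2)|\mu_1\otimes\mu_2)\gr\Ent(X_1|\mu_1)+\Ent(X_2|\mu_2)$, with equality if $X_1,X_2$ are independent.
Finally, the Gibbs inequality
\begin{equation}\label{eq:gibbs}
\E\,\phi(X)\ls\Ent(X|\mu)+\ln\int e^\phi\,d\mu
\end{equation}
holds whenever $\phi(X)$ is integrable or bounded from below (see \cite[Section~6.2]{DZ}).

Suppose that $\mu$ is log-concave and $\Ent(X|\mu)<\infty$. Applying \eqref{eq:gibbs} to $\frac B2|x|$ and to $-\frac12\ln f$, and using \eqref{eq:decay}, we see that
$|X|$ and $\ln f(X)$ are integrable. This justifies all the expectations that appear in Section~\ref{sec:3}. Applying \eqref{eq:gibbs} to linear functions we get
\begin{equation}\label{eq:barycenter}
\Lambda_\mu^*(\E X)\ls\Ent(X|\mu).
\end{equation}
Conversely, $\Lambda_\mu^*$ is finite exactly on the interior of the support of $\mu$, and every point $x$ of this interior equals $\nabla\Lambda_\mu(\xi)$ for some $\xi$
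(see, for example, \cite[Proposition~2.3 and Lemma~4.1]{GP}). A random vector with law $e^{\langle\xi,\cdot\rangle-\Lambda_\mu(\xi)}\mu$ then has mean $x$
and relative entropy $\Lambda_\mu^*(x)$. Therefore,
\begin{equation}\label{eq:level}
B_t(\mu)=\{\E X:\Ent(X|\mu)\ls t\}.
\end{equation}

\subsection{The Euclidean ball}

Let $I_n(r)$ be the value of the Cram\'er transform of $\mu_{B_2^n}$ at a point of norm $r\in[0,1)$. The next lemma is an integrated form of a bound of
Amos type for ratios of Bessel functions \cite{Amos}. Similar estimates are used in \cite{BC,Pafis-1}.

\begin{lemma}\label{lem:ball}
For all $n\gr1$ and $0\ls r<1$,
$$-\frac{n+1}2\ln(1-r^2)\ls I_n(r)\ls-\frac{n+1}2\ln(1-r^2)+\frac{r^2}2.$$
\end{lemma}

\begin{proof}
Let $Z(\theta)=\int_{-1}^1e^{\theta s}(1-s^2)^{(n-1)/2}ds$ and $r(\theta)=Z'(\theta)/Z(\theta)$. Then $r$ maps $[0,\infty)$ onto $[0,1)$, its derivative is a variance
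and hence positive, and $I_n'(r(\theta))=\theta$. Integration by parts gives $\theta(Z-Z'')=(n+1)Z'$, so
\begin{equation}\label{eq:riccati}
r'=1-r^2-\frac{(n+1)r}\theta.
\end{equation}
Since $r'>0$, we get $\theta\gr(n+1)r/(1-r^2)$. Next, consider the function
$$\Theta(r)=\frac{(n+1)r}{1-r^2}+r,\qquad\text{for which}\qquad\Theta'(r)=\frac{n+2+(n-1)r^2+r^4}{(1-r^2)^2}.$$
At any $\theta>0$ where $\theta\gr\Theta(r(\theta))$, equation \eqref{eq:riccati} gives $r'\gr(1-r^2)^2/(n+2-r^2)$, and hence $(\Theta\circ r)'>1$.
So $\theta-\Theta(r(\theta))$ vanishes at $0$ and decreases wherever it is positive. It follows that $\theta\ls\Theta(r(\theta))$ for all $\theta\gr0$. We have shown that
$$\frac{(n+1)r}{1-r^2}\ls I_n'(r)\ls\frac{(n+1)r}{1-r^2}+r,$$
and it remains to integrate, using $I_n(0)=0$.
\end{proof}

In particular, $I_n$ is an increasing homeomorphism of $[0,1)$ onto $[0,\infty)$. Since $M_n(I_n(r))=r^n$, the function $M_n$ is continuous and
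\begin{equation}\label{eq:ball}
M_n(t)\ls F_n(t)\ls M_n(t+\tfrac12),\qquad t\gr0.
\end{equation}

\subsection{Level sets and Steiner symmetrization}

The next proposition is an inequality of Busemann--Petty type. Its proof adapts the symmetrization argument that is used for $L_p$ and Orlicz centroid bodies
in \cite{CG,LYZ}.

\begin{proposition}\label{prop:bodies}
For every convex body $K$ in $\R^n$ and every $t\gr0$, we have $|B_t(\mu_K)|\gr M_n(t)\,|K|$.
\end{proposition}

\begin{proof}
We may assume that $|K|=1$ and $t>0$. Write $K=\{(y,s):y\in P,\ |s-c(y)|\ls w(y)\}$, where $P\subset\R^{n-1}$, and let
$K'=\{(y,s):y\in P,\ |s|\ls w(y)\}$ be the Steiner symmetral of $K$. The set $B_t(\mu_{K'})$ is symmetric with respect to $\R^{n-1}$.
Let $\{y\}\times[-s,s]$ be one of its chords. By \eqref{eq:level}, $(y,s)=\E(Y,S)$ with $\Ent((Y,S)|\mu_{K'})\ls t$.

Both maps $(y,s)\mapsto(y,c(y)\pm s)$ are volume preserving bijections of $K'$ onto $K$. Hence the random vectors $(Y,c(Y)\pm S)$ have entropy at most $t$ relative to $\mu_K$,
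and the two points $(y,\E c(Y)\pm s)$ belong to $B_t(\mu_K)$. So the chord of $B_t(\mu_K)$ over $y$ has length at least $2s$. By Fubini's theorem,
$|B_t(\mu_K)|\gr|B_t(\mu_{K'})|$.

Given $0<\lambda<1$, finitely many Steiner symmetrizations transform $K$ into a body $K''\supseteq\lambda D_n$. Then $\mu_{K''}\gr\lambda^n\mu_{\lambda D_n}$,
and \eqref{eq:monotone} gives
$$|B_t(\mu_K)|\gr|B_t(\mu_{K''})|\gr\lambda^nM_n(t+n\ln\lambda).$$
We conclude by letting $\lambda\to1$.
\end{proof}

\section{Distribution and moments of the Cram\'er transform}\label{sec:3}

We now turn to Theorems~\ref{th:main} and~\ref{th:moments}. We shall produce points of $B_t(\mu)$ as means of monotone families of random variables.
This is an averaged version of the parametrization by quantiles in the proofs of the Brunn--Minkowski inequality by Henstock and Macbeath \cite{HM} and Knothe \cite{Knothe}.
It rests on the following change of variables.

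\begin{lemma}\label{lem:family}
Let $J$ be an open interval and let $S_z$, $z\in J$, be integrable random variables. Assume that, almost surely, $z\mapsto S_z$ has a positive derivative
$S_z'$ everywhere on $J$, and that $\ln S_z'$ is integrable for every $z$. Then, for every Borel function $\phi\gr0$ on $\R$,
$$\int_\R\phi(s)\,ds\gr\int_J\phi(\E S_z)\exp(\E\ln S_z')\,dz.$$
\end{lemma}

\begin{proof}
The function $\sigma(z)=\E S_z$ is strictly increasing, so it is differentiable almost everywhere and $\int_\R\phi\gr\int_J\phi(\sigma)\sigma'$.
At each point of differentiability, Fatou's lemma and Jensen's inequality give $\sigma'(z)\gr\E S_z'\gr\exp(\E\ln S_z')$.
\end{proof}

For the rest of this section, $\mu$ is a log-concave probability measure on $\R^n=\R^{n-1}\times\R$ with density $f$. We set
$$g(y)=\int_\R f(y,s)\,ds\qquad\text{and}\qquad G_t(y)=\int_{\{s:\,(y,s)\in B_t(\mu)\}}f(y,s)\,ds.$$
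Then $g$ is a log-concave probability density on $\R^{n-1}$ and $\mu(B_t(\mu))=\int G_t$. The next lemma bounds $G_t$ from below in terms of $g$ alone.

\begin{lemma}\label{lem:chord}
Let $n\gr2$ and let $Y$ be a random vector in $\R^{n-1}$ with $\Ent(Y|g)<t$. Then
$$G_t(\E Y)\gr\big(1-e^{\Ent(Y|g)-t}\big)\exp(\E\ln g(Y)).$$
If $n=1$, then $\mu(B_t(\mu))\gr1-e^{-t}$ for all $t>0$.
\end{lemma}

\begin{proof}
If $g(y)>0$, let $Q_y:(0,1)\to\R$ be the quantile function of the log-concave density $f(y,\cdot)/g(y)$. It is continuously differentiable, and
\begin{equation}\label{eq:quantile}
f(y,Q_y(v))\,Q_y'(v)=g(y).
\end{equation}
The injective map $(y,v)\mapsto(y,Q_y(v))$ pushes forward $g(y)\,dy\,dv$ to $\mu$.

Set $\delta=e^{\Ent(Y|g)-t}\in(0,1)$, and let $U$ be uniform on $(0,1)$ and independent of $Y$. For $0<z<1-\delta$ define $S_z=Q_Y(z+\delta U)$. Then
$$\Ent((Y,S_z)|\mu)=\Ent(Y|g)+\ln(1/\delta)=t,$$
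so $(\E Y,\E S_z)\in B_t(\mu)$ for all these $z$. By the concavity of $\ln f$ and \eqref{eq:quantile},
$$\ln f(\E Y,\E S_z)+\E\ln S_z'\gr\E\ln\big(f(Y,S_z)S_z'\big)=\E\ln g(Y).$$
Lemma~\ref{lem:family}, applied to $\phi(s)=(f{\bf 1}_{B_t(\mu)})(\E Y,s)$, now gives $G_t(\E Y)\gr(1-\delta)\exp(\E\ln g(Y))$.
For $n=1$ the same argument applies with $Y$ omitted, $g=1$ and $\delta=e^{-t}$.
\end{proof}

For $n\gr2$, let $\tilde\mu$ be the measure on $\R^{n-1}\times\R$ with density
$$e^{-s}\,{\bf 1}_{\{s\gr-\ln g(y)\}}.$$
This is a log-concave probability measure, and its marginal on $\R^{n-1}$ is again $g$.

\begin{proposition}\label{prop:replace}
For every $t\gr0$, we have $\mu(B_{t+1}(\mu))\gr\tilde\mu(B_t(\tilde\mu))$.
\end{proposition}

\begin{proof}
Let $(y,s)\in B_t(\tilde\mu)$, and write $(y,s)=\E(Y,S)$ with $\Ent((Y,S)|\tilde\mu)\ls t$. The map $(y,s)\mapsto(y,s+\ln g(y))$ sends $\tilde\mu$ to the product of $g$
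and the standard exponential law. The Cram\'er transform of the latter is $b-1-\ln b$, $b>0$. Set $b=s+\E\ln g(Y)>0$. The superadditivity of relative entropy and
\eqref{eq:barycenter} give
$$t\gr\Ent(Y|g)+b-1-\ln b,\qquad\text{that is,}\qquad e^{\Ent(Y|g)-t-1}\ls be^{-b}.$$
By Lemma~\ref{lem:chord},
$$G_{t+1}(y)\gr(1-be^{-b})\,e^{b-s}=(e^b-b)\,e^{-s}\gr e^{-s}.$$
Now let $(y,s)$ be the lowest point of $B_t(\tilde\mu)$ over $y$. The integral of the density of $\tilde\mu$ along the chord of $B_t(\tilde\mu)$ over $y$ is at most $e^{-s}$,
and hence at most $G_{t+1}(y)$. Integration in $y$ completes the proof.
\end{proof}

The last coordinate has log-concave density $p(s)=e^{-s}|R_s|$ under $\tilde\mu$, where $R_s=\{g\gr e^{-s}\}$. For $s>-\ln\|g\|_\infty$ the set $R_s$ is a
convex body in $\R^{n-1}$, and the conditional law of $y$ given $s$ is $\mu_{R_s}$. This allows us to use Proposition~\ref{prop:bodies}. Define
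$$P_t(s)=e^{-s}\,|\{y:(y,s)\in B_t(\tilde\mu)\}|,\qquad\text{so that}\qquad\tilde\mu(B_t(\tilde\mu))=\int_\R P_t.$$

\begin{lemma}\label{lem:section}
For every random variable $S$ with $\Ent(S|p)<\infty$,
$$P_t(\E S)\gr M_{n-1}\big(t-\Ent(S|p)\big)\exp(\E\ln p(S)).$$
\end{lemma}

\begin{proof}
We may assume that $\tau:=t-\Ent(S|p)>0$. Let $C_s=B_\tau(\mu_{R_s})$. Its support function
$$h_{C_s}(\xi)=\inf_{\lambda>0}\frac{\tau+\Lambda_{\mu_{R_s}}(\lambda\xi)}\lambda\ls\tau+\Lambda_{\mu_{R_s}}(\xi)$$
is Borel in $s$. By \eqref{eq:decay} applied to $g$, the sets $C_s\subseteq R_s$ lie in centered balls of radius $O(1+|s|)$. So we may define a convex body $C$ by $h_C=\E h_{C_S}$.
For all $y\in C$ and $(\xi,\alpha)\in\R^{n-1}\times\R$, inequality \eqref{eq:gibbs} gives
\begin{align*}
\Lambda_{\tilde\mu}(\xi,\alpha)&=\ln\int e^{\alpha s+\Lambda_{\mu_{R_s}}(\xi)}p(s)\,ds\gr\alpha\,\E S+\E\Lambda_{\mu_{R_S}}(\xi)-\Ent(S|p)\\
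&\gr\alpha\,\E S+h_C(\xi)-t\gr\alpha\,\E S+\langle\xi,y\rangle-t.
\end{align*}
This means that $C\times\{\E S\}\subseteq B_t(\tilde\mu)$. The Brunn--Minkowski inequality for random sets \cite{Vitale} states that
$|C|^{1/(n-1)}\gr\E\,|C_S|^{1/(n-1)}$. Combining it with Jensen's inequality and Proposition~\ref{prop:bodies}, we obtain
$$|C|\gr\exp(\E\ln|C_S|)\gr M_{n-1}(\tau)\exp(\E\ln|R_S|).$$
The lemma follows after multiplication by $e^{-\E S}$.
\end{proof}

The problem is now one-dimensional. The last lemma replaces the unknown density $p$ by a density of our choice.

\begin{lemma}\label{lem:line}
Let $p$ be a log-concave probability density on $\R$, and let $\phi,\Psi$ be non-negative Borel functions such that
$\phi(\E S)\gr\Psi(\Ent(S|p))\exp(\E\ln p(S))$ whenever $\Ent(S|p)<\infty$. Let $p_0$ be another log-concave probability density, $V$ a random variable and $J$ an open interval.
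Assume that $J+V\subseteq{\rm int}\{p_0>0\}$ almost surely and that $\Ent(z+V|p_0)<\infty$ for all $z\in J$. Then
$$\int_\R\phi\gr\int_J\Psi\big(\Ent(z+V|p_0)\big)\exp\big(\E\ln p_0(z+V)\big)\,dz.$$
\end{lemma}

\begin{proof}
Let $T$ be the increasing map that pushes forward $p_0$ to $p$. It satisfies $p(T)T'=p_0$ on ${\rm int}\{p_0>0\}$. For $S_z=T(z+V)$ we have
$\Ent(S_z|p)=\Ent(z+V|p_0)$ and $\ln p(S_z)+\ln S_z'=\ln p_0(z+V)$. Now apply Lemma~\ref{lem:family}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
The second inequality in \eqref{eq:main} is contained in \eqref{eq:ball}, and the assertion about convex bodies is Proposition~\ref{prop:bodies}.
Let $t>0$ and $\varepsilon=e^{-t/(n+1)}\in(0,1)$. We must show that
$$\mu(B_{t+2}(\mu))\gr(1-\varepsilon^2)^{n/2}.$$

\emph{The case $n\gr3$.} Let $Z$ be a standard Gaussian random variable, $p_0$ its density, $V=\varepsilon Z$ and $J=\R$. Then
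$$\Ent(z+V|p_0)=\frac{z^2+\varepsilon^2-1}2-\ln\varepsilon,\qquad\exp\big(\E\ln p_0(z+V)\big)=e^{-\varepsilon^2/2}p_0(z).$$
By Lemma~\ref{lem:section}, we may apply Lemma~\ref{lem:line} with $\phi=P_{t+1}$ and $\Psi(\cdot)=M_{n-1}(t+1-\cdot)$. Together with Proposition~\ref{prop:replace}, this gives
\begin{equation}\label{eq:gaussian}
\mu(B_{t+2}(\mu))\gr e^{-\varepsilon^2/2}\,\E\,M_{n-1}(\tau(Z)),\qquad\text{where}\quad\tau(z)=-n\ln\varepsilon+\frac{1-\varepsilon^2}2+1-\frac{z^2}2.
\end{equation}
Set $k=n+\varepsilon^2$ and $\lambda=\lambda(z)=e^{(z^2-2)/k}$. If $\varepsilon^2\lambda<1$, let $r=(1-\varepsilon^2\lambda)^{1/2}$. Lemma~\ref{lem:ball} in dimension $n-1$
and the inequality $\lambda\gr1+\ln\lambda$ show that
$$I_{n-1}(r)\ls-\frac n2\ln(\varepsilon^2\lambda)+\frac{1-\varepsilon^2\lambda}2\ls-n\ln\varepsilon+\frac{1-\varepsilon^2}2-\frac k2\ln\lambda=\tau(z).$$
Therefore $M_{n-1}(\tau(z))\gr(1-\varepsilon^2\lambda(z))_+^{(n-1)/2}$ for all $z$. Since $1-x\gr e^{-2x}$ on $[0,2/3]$ and $k\gr3$,
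$$\E\lambda(Z)=e^{-2/k}(1-2/k)^{-1/2}\ls1.$$
The function $x\mapsto x_+^{(n-1)/2}$ is convex and non-decreasing. By Jensen's inequality, \eqref{eq:gaussian} yields
$$\mu(B_{t+2}(\mu))\gr e^{-\varepsilon^2/2}(1-\varepsilon^2)^{(n-1)/2}\gr(1-\varepsilon^2)^{n/2}.$$

\emph{The case $n=2$.} Now $g$ is a density on $\R$. By Lemma~\ref{lem:chord}, we may apply Lemma~\ref{lem:line} with $p=g$, $\phi=G_{t+2}$ and $\Psi(x)=(1-e^{x-t-2})_+$.
We choose $p_0(z)=\frac2\pi\cos^2z$ on $[-\frac\pi2,\frac\pi2]$, $V$ uniform on $[-\frac\varepsilon2,\frac\varepsilon2]$ and $J=\{|z|<\frac{\pi-\varepsilon}2\}$.
Since $V$ is symmetric and $\cos(z+v)\cos(z-v)=\cos^2z-\sin^2v$, for $z\in J$ we have
$$\exp\big(\E\ln p_0(z+V)\big)\gr\frac2\pi\Big(\cos^2z-\sin^2\frac\varepsilon2\Big).$$
Note that the right-hand side is non-positive on $[-\frac\pi2,\frac\pi2]\setminus J$. Also, $\Ent(z+V|p_0)=-\ln\varepsilon-\E\ln p_0(z+V)$ and $e^{-t}=\varepsilon^3$. It follows that
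$$\mu(B_{t+2}(\mu))\gr\int_J\Big(\exp\big(\E\ln p_0(z+V)\big)-\frac{\varepsilon^2}{e^2}\Big)dz\gr1-2\sin^2\frac\varepsilon2-\frac{\pi\varepsilon^2}{e^2}\gr1-\varepsilon^2,$$
because $\pi/e^2<1/2$.

\emph{The case $n=1$.} Lemma~\ref{lem:chord} gives $\mu(B_{t+2}(\mu))\gr1-e^{-2}\varepsilon^2\gr(1-\varepsilon^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:moments}$]
Let $\zeta$ have density $\frac n2(1-s)^{n/2-1}$ on $(0,1)$. The distribution function of $W=-m\ln\zeta$ is $F_n$. By Theorem~\ref{th:main},
every non-decreasing function $\phi\gr0$ satisfies
$$\E_\mu\,\phi(\Lambda_\mu^*)\ls\E\,\phi(W+2)\qquad\text{and}\qquad\E\,\phi(W)\ls\E_{\mu_{D_n}}\phi(\Lambda_{\mu_{D_n}}^*).$$
Since $\E e^{aW/m}=\E\zeta^{-a}=A_n(a)$, $\E W=mH_{n/2}$ and $\|W+2\|_p\ls\|W\|_p+2$, all the assertions follow.
\end{proof}

\section{Random polytopes and further results}\label{sec:4}

This section contains the proofs of Theorems~\ref{th:threshold}, \ref{th:example} and~\ref{th:critical}, in this order.

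\subsection{The uniform lower threshold and the half-space depth}

Assume that the origin is an interior point of the support of $\mu$. For every closed convex set $C$ that contains the origin, define
$$L(C)=\Big\{x\in\R^n:n\int_0^\infty r^{n-1}(f{\bf 1}_C)(rx)\,dr\gr1\Big\}.$$
A theorem of K.~Ball (see \cite{Ball} and \cite[Section~2.5]{BGVV}) states that $\{x:\int_0^\infty r^{n-1}\phi(rx)\,dr\gr c\}$ is convex for every $c>0$ and every
log-concave function $\phi$ with $\phi(0)>0$. Hence $L(C)$ is convex, and integration in polar coordinates gives $|L(C)|=\mu(C)$. In particular, $L=L(\R^n)$ is a convex body
of volume $1$. Consider the radial map
$$\Phi(r\xi)=\Big(n\int_0^rs^{n-1}f(s\xi)\,ds\Big)^{1/n}\xi,\qquad r\gr0,\ \xi\in S^{n-1}.$$
On each ray, $\varrho=|\Phi(r\xi)|$ satisfies $\varrho^{n-1}d\varrho=r^{n-1}f(r\xi)\,dr$. Therefore,
\begin{equation}\label{eq:radial}
\Phi_*\mu=\mu_L\qquad\text{and}\qquad\Phi(C)\subseteq L(C)\subseteq L.
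\end{equation}

\begin{proof}[Proof of Theorem~$\ref{th:threshold}$]
Write $v_n(N)=\E_{\mu_{D_n}^N}[\mu_{D_n}(K_N)]$. We condition on $X_{N+1}$, which lies in the interior of the support almost surely, and we place the origin at this point.
Applying \eqref{eq:radial} to $C=K_{N+1}$ and using the convexity of $L(C)$, we get
$$\mu(K_{N+1})=|L(K_{N+1})|\gr|{\rm conv}\{\Phi(X_1),\ldots,\Phi(X_N)\}|.$$
The points $\Phi(X_1),\ldots,\Phi(X_N)$ are independent and uniform in $L$. By Groemer's theorem, the conditional expectation of the right-hand side is at least $v_n(N)$.
This proves the first assertion, and shows that
$$v_n(N-1)\ls\inf_\mu\E_{\mu^N}[\mu(K_N)]\ls v_n(N),\qquad N>n+1.$$
Bonnet, Kabluchko and Turchi \cite{BKT} proved that $v_n(N)\to e^{-x}$ whenever $N=(n/(2x+o(1)))^{n/2}$. This applies to both $N$ and $N-1$.
\end{proof}

\begin{remark}\rm
The map $\Phi$ also gives the size of the negative moments of the depth, which were considered in \cite{GT}. Let $\mu$ be centered and let $H$ be a closed half-space containing $x$.
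If $0\in H$, then $\mu(H)\gr1/e$ by Gr\"unbaum's lemma \cite[Lemma~2.2.6]{BGVV}. Otherwise, let $C$ be the closure of $\R^n\setminus H$. Then $\Phi(x)\notin{\rm int}\,L(C)$,
so some closed half-space containing $\Phi(x)$ misses ${\rm int}\,L(C)$, and $\varphi_{\mu_L}(\Phi(x))\ls1-|L(C)|=\mu(H)$. Thus $\varphi_\mu\gr e^{-1}\varphi_{\mu_L}\circ\Phi$.
By \cite[Theorem~1.1]{Pafis-1}, $\varphi_{\mu_L}\gr cn^{-1/2}\exp(-\Lambda_{\mu_L}^*)$ with an absolute constant $c>0$. Now Theorem~\ref{th:moments} and the inequality $\varphi_\mu\ls e^{-\Lambda_\mu^*}$ give
$$A_n(a)\ls\sup_\mu\,\E_\mu\big(\varphi_\mu^{-\frac{2a}{n+1}}\big)\ls(C_0n)^{\frac a{n+1}}A_n(a),\qquad0<a<1,$$
where $C_0$ is an absolute constant.
\end{remark}

\subsection{Log-concave measures without a sharp threshold}

We need three known estimates. Brazitikos and Chasapis \cite{BC} proved that, for a log-concave $\mu$, a point $z$ in the interior of its support and $0<\varepsilon<1$,
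\begin{equation}\label{eq:BC}
\Lambda_\mu^*(z)\gr(1-\varepsilon)\ln\frac1{\varphi_\mu(z)}+\ln\frac\varepsilon{2^{1-\varepsilon}}.
\end{equation}
Also, for $N>n$,
\begin{equation}\label{eq:capture}
1-2\binom Nn(1-\varphi_\mu(z))^{N-n}\ls\mathbb{P}(z\in K_N)\ls N\varphi_\mu(z).
\end{equation}
The lower bound is \cite[Lemma~3]{CTV}. The upper bound holds because a half-space that contains a point of $K_N$ must contain some $X_i$.

\begin{proof}[Proof of Theorem~$\ref{th:example}$]
Let $d=n-1\gr2$. Let $Y$ be a standard Gaussian vector in $\R^d$ and $E$ an independent standard exponential random variable. We define $\mu_n$ to be the law of
$$X=\big(Y,\ E+|Y|^2/d\big).$$
Its density is proportional to $\exp\big(-s-(\frac12-\frac1d)|y|^2\big)$ on the convex set $\{s\gr|y|^2/d\}$, so $\mu_n$ is log-concave. For $\alpha<1$,
$$\Lambda_{\mu_n}(\xi,\alpha)=-\ln(1-\alpha)-\frac d2\ln\Big(1-\frac{2\alpha}d\Big)+\frac{|\xi|^2}{2(1-2\alpha/d)},$$
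while $\Lambda_{\mu_n}(\xi,\alpha)=\infty$ for $\alpha\gr1$. Maximizing first over $\xi$, we find that
$$\Lambda_{\mu_n}^*(X)=\frac{|Y|^2}2+\psi_d(E),\qquad\psi_d(s)=\sup_{\alpha<1}\Big\{\alpha s+\ln(1-\alpha)+\frac d2\ln\Big(1-\frac{2\alpha}d\Big)\Big\}.$$
For $s>0$ let $\chi(s)=\sup_{v\gr0}\{\ln(1+v)-vs\}$. Thus $\chi(s)=s-1-\ln s$ if $s\ls1$, and $\chi(s)=0$ if $s\gr1$.
The values $0\ls\alpha<1$ contribute at most $s$ to $\psi_d(s)$. For $\alpha=-dv/2$ with $v\gr0$, we use $0\ls\ln(1-\alpha)\ls\ln d+\ln(1+v)$. This leads to
$$\frac d2\,\chi(s)\ls\psi_d(s)\ls s+\ln d+\frac{d+2}2\,\chi\Big(\frac{ds}{d+2}\Big).$$
Since $\chi(dE/(d+2))\ls\chi(E/2)\in L^2$ and $|Y|^2/n\to1$ in $L^2$, we conclude that
$$\frac2n\Lambda_{\mu_n}^*(X)\longrightarrow1+\chi(E)\qquad\text{in }L^2.$$
The limit is not constant. This proves the assertions about the mean and about $\beta(\mu_n)$.

By \eqref{eq:BC} with $\varepsilon=1/n$ and the inequality $\varphi_{\mu_n}\ls\exp(-\Lambda_{\mu_n}^*)$, the random variables $W_n=-\frac2n\ln\varphi_{\mu_n}(X)$ converge to $1+\chi(E)$ in probability.
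Let $\tau=1+\chi(x)=x-\ln x$, so that $N=\lceil e^{\tau n/2}\rceil$, and take $X$ independent of $K_N$. Fix $\eta>0$. By \eqref{eq:capture}, $\mathbb{P}(X\in K_N\,|\,X)$ tends to $0$ uniformly on
$\{W_n>\tau+\eta\}$. It tends to $1$ uniformly on $\{W_n<\tau-\eta\}$, because there $N\varphi_{\mu_n}(X)\gr e^{\eta n/2}$, whereas $\ln\binom Nn=O(n^2)$.
The law of $1+\chi(E)$ has no atom at $\tau>1$. Letting $\eta\to0$, we get
$$\E_{\mu_n^N}[\mu_n(K_N)]=\mathbb{P}(X\in K_N)\longrightarrow\mathbb{P}(\chi(E)<\chi(x))=\mathbb{P}(E>x)=e^{-x},$$
as claimed.
\end{proof}

\subsection{Affine surface area and the critical exponent}

In this subsection $n\gr2$, $q=\frac{n-1}{n+1}=1-\frac1m$, and $K$ is the support of $\mu$. By Alexandrov's theorem, almost every $x\in\partial K$ is a normal point.
This means that, near $x$, the boundary is the graph over the tangent hyperplane of a function $\frac12\langle Ay,y\rangle+o(|y|^2)$, where $A$ is positive semidefinite.
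Then $\kappa(x)=\det A$. We write $u(x)$ for the outer unit normal and $h(x)=\langle x,u(x)\rangle$, and we use the same notation for other convex sets. If $0\in{\rm int}\,K$, then for every Borel function $\phi\gr0$,
\begin{equation}\label{eq:cone}
\int_{\partial K}h(x)\int_0^1\phi(rx)\,r^{n-1}dr\,d\cH(x)=\int_{K_0}\phi,\qquad\text{where}\quad K_0=\bigcup_{x\in\partial K}[0,x]\subseteq K.
\end{equation}

The first step follows the method of Sch\"utt and Werner \cite{SW} for floating bodies. We use their result that, if $R$ is a convex body and $\varrho(x)$ is the radius
of the largest Euclidean ball in $R$ that contains $x\in\partial R$, then $\int_{\partial R}\varrho^{-\alpha}d\cH<\infty$ for all $0<\alpha<1$.

\begin{proposition}\label{prop:limit}
Let $c_n=\frac me(2\pi)^{-q}$. For every log-concave probability measure $\mu$ on $\R^n$,
$$\limsup_{t\to\infty}e^{t/m}\big(1-\mu(B_t(\mu))\big)\ls c_n\,{\rm as}(\mu).$$
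For $\mu=\mu_{D_n}$ the limit exists and equals $c_n\,{\rm as}(\mu_{D_n})=c_n\,n\omega_n^{1/m}$.
\end{proposition}

\begin{proof}
We may assume that $0\in{\rm int}\,K$. Fix $0<b<f(0)$, and set $R=\{f\gr b\}$ and $\eta=\int\min\{f,b\}$. Let $\nu$ be the log-concave probability measure with density $\min\{f,b\}/\eta$.
By \eqref{eq:monotone}, and \eqref{eq:tail} applied to $\nu$,
$$\mu\big(\R^n\setminus(R\cup B_t(\mu))\big)\ls\eta\,\nu(\{\Lambda_\nu^*>t+\ln\eta\})\ls\frac n2e^{2/m}\eta^q\,e^{-t/m}.$$
Since $\eta\to0$ as $b\to0$, it is enough to prove the upper bound for $\mu(R\setminus B_t(\mu))$. For $t>\Lambda_\mu^*(0)$ and $x\in\partial R$, let $\delta_t(x)$ be the
smallest $\delta\in[0,1]$ such that $(1-\delta)x\in B_t(\mu)$. By \eqref{eq:cone} applied to $R$,
\begin{equation}\label{eq:wet}
\mu(R\setminus B_t(\mu))=\int_{\partial R}h(x)\int_{1-\delta_t(x)}^1f(rx)\,r^{n-1}dr\,d\cH(x).
\end{equation}

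\emph{An integrable majorant.} Choose $\varrho_0>0$ with $\varrho_0B_2^n\subseteq R$, and set $\varrho=\min\{\varrho(x),\varrho_0\}$. By convexity, for $0<\delta\ls1$ the body $R$ contains a ball of radius
$(1-\delta)\varrho+\delta\varrho_0\gr\varrho$, in which $(1-\delta)x$ lies at distance $\delta\varrho_0$ from the boundary. This ball contains a cylinder with center $(1-\delta)x$, height $\delta\varrho_0$
and radius $(\varrho\,\delta\varrho_0/2)^{1/2}$. Applying \eqref{eq:barycenter} to a uniform point of the cylinder, we get
$$\Lambda_\mu^*((1-\delta)x)\ls-\ln\big(c\,\varrho^{(n-1)/2}\delta^m\big),$$
where $c>0$ does not depend on $x$ or $\delta$. Hence $e^{t/m}\delta_t(x)\ls c^{-1/m}\varrho^{-q}$, and this function is integrable on $\partial R$.

\emph{The pointwise bound.} If $x\in\partial R\cap{\rm int}\,K$, then $\delta_t(x)=0$ for large $t$. We claim that, for almost every $x\in\partial R\cap\partial K$,
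\begin{equation}\label{eq:pointwise}
\limsup_{t\to\infty}e^{t/m}h(x)\delta_t(x)\ls c_nf(x)^{-1/m}\kappa(x)^{1/(n+1)}.
\end{equation}
The second order expansions of two convex functions agree almost everywhere on the set where the functions coincide, as one sees by considering density points of this set.
So we may assume that $x$ is a normal point, with the same normal and the same matrix $A$, of $K$, of $R$, and of $\{f\gr b'\}$ for every rational $b'\in(0,f(x))$. Fix such a $b'$.

Let $\varepsilon>0$ and $A_\varepsilon=A+\varepsilon I$. On the set $\{(y,s)\in u(x)^\perp\times\R:s\gr\frac12\langle A_\varepsilon y,y\rangle\}$ consider the probability density
$\gamma e^{-s}$, where $\gamma=(2\pi)^{-(n-1)/2}(\det A_\varepsilon)^{1/2}$. It has mean $(0,m)$ and differential entropy $m-\ln\gamma$. Let $(Y,S)$ have this law conditioned on $\{s\ls T\}$.
Its mean $(0,m_T)$ and its differential entropy $\sigma_T$ satisfy $m_T\to m$ and $\sigma_T\to m-\ln\gamma$ as $T\to\infty$. For $\lambda>0$ define
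$$X_\lambda=x+\sqrt\lambda\,Y-\lambda S\,\frac x{h(x)}.$$
This point lies at distance $\lambda S$ from the tangent hyperplane, on the side of $K$. As $\lambda\to0$, its tangential coordinate is $\sqrt\lambda\,Y+o(\sqrt{\lambda S})$, uniformly in $(Y,S)$.
We also have $|Y|^2\ls2S/\varepsilon$ and $\frac12\langle AY,Y\rangle\ls\frac{\|A\|}{\|A\|+\varepsilon}S$. It follows that, for all small $\lambda$, $f(X_\lambda)\gr b'$ almost surely.
The differential entropy of $X_\lambda$ is $\sigma_T+m\ln\lambda$, so \eqref{eq:barycenter} gives
$$\Lambda_\mu^*\Big(\Big(1-\frac{\lambda m_T}{h(x)}\Big)x\Big)\ls-\ln b'-\sigma_T-m\ln\lambda.$$
Choosing $\lambda$ so that the right-hand side equals $t$, we see that $e^{t/m}h(x)\delta_t(x)\ls m_T(b'e^{\sigma_T})^{-1/m}$ for large $t$. We let $T\to\infty$, then $\varepsilon\to0$, and
finally $b'\to f(x)$. This proves \eqref{eq:pointwise}.

The density $f$ is bounded and upper semicontinuous. Therefore \eqref{eq:wet}, \eqref{eq:pointwise} and the reverse Fatou lemma give the first assertion.

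For the ball, the inequality $1-s^2\ls2(1-s)$ shows that
$$\exp\Lambda_{\mu_{B_2^n}}(\theta e_1)=\frac{\omega_{n-1}}{\omega_n}\int_{-1}^1e^{\theta s}(1-s^2)^{\frac{n-1}2}ds\ls\frac{(2\pi)^{(n-1)/2}}{\omega_n}\,e^\theta\theta^{-m},\qquad\theta>0.$$
Taking $\theta=m/(1-r)$, we get $I_n(r)\gr m\ln\big(c_n\omega_n^{1/m}/(1-r)\big)$. So $I_n(r)=t$ implies $1-r\gr c_n\omega_n^{1/m}e^{-t/m}$. Since $1-M_n(t)=1-r^n\sim n(1-r)$,
this is the matching lower bound.
\end{proof}

The second step is an affine isoperimetric inequality for log-concave weights. As in the classical case (see \cite[Section~10.5]{Schneider}), we derive it from H\"older's inequality and
the Blaschke--Santal\'o inequality. The latter states that $|Q||Q^\circ|\ls\omega_n^2$ for every convex body $Q$ with barycenter at the origin, with equality only for ellipsoids.
To accommodate the weight, we apply it to a suitable projective image of $K$.

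\begin{proposition}\label{prop:isoperimetric}
For every log-concave probability measure $\mu$ on $\R^n$, we have ${\rm as}(\mu)\ls n\omega_n^{2/(n+1)}$. Equality implies that $\mu$ is the uniform measure on an ellipsoid.
\end{proposition}

\begin{proof}
If $K$ contains a line, then ${\rm as}(\mu)=0$. So we assume that it does not. The function $V=f^{-1/(n+1)}$ is convex, and it grows exponentially by \eqref{eq:decay}. Let $\mathcal L$ be the compact set
of affine functions $\ell$ with $0\ls\ell\ls V$ on $K$, and let $\mathcal J(\ell)=\int_K\ell^{-(n+1)}$. Since $K$ contains no line, some affine function is at least $1+|x|$ on $K$.
A small multiple of this function belongs to $\mathcal L$ and has finite $\mathcal J$. By Fatou's lemma, $\mathcal J$ attains a finite minimum at some $\ell\in\mathcal L$.

The convex set $\{r(x,1):x\in K,\ r\gr0,\ r\ell(x)\ls1\}\subset\R^{n+1}$ has volume $\mathcal J(\ell)/(n+1)\in(0,\infty)$, and hence is bounded. This means that $\ell(x)\gr c(1+|x|)$ on $K$ for some $c>0$.
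Let $o\in{\rm int}\,K$ be the barycenter of $\ell^{-(n+2)}{\bf 1}_K$, and let $\ell_1\ls V$ be an affine function with $\ell_1(o)=V(o)$. For small $\varepsilon>0$, the function $\ell+\varepsilon(\ell_1-\ell)$ belongs to $\mathcal L$.
Differentiating $\mathcal J$ at $\varepsilon=0$, we get $\int_K(\ell_1-\ell)\ell^{-(n+2)}\ls0$, that is, $\ell_1(o)\ls\ell(o)$. Thus $\ell(o)=V(o)$.

Translations and dilations do not change ${\rm as}(\mu)$. So we may assume that $o=0$, $V(0)=1$ and $\ell(x)=1+\langle w,x\rangle$. The projective map $x\mapsto x/\ell(x)$ has Jacobian $\ell^{-(n+1)}$.
The closure $Q$ of the image of $K$ is a convex body with
$$|Q|=\int_K\ell^{-(n+1)},\qquad\int_Qz\,dz=\int_Kx\,\ell(x)^{-(n+2)}dx=0,\qquad Q^\circ=K^\circ+w.$$
We claim that
\begin{equation}\label{eq:three}
\int_{\partial K}f\ell h\,d\cH\ls n,\qquad\int_{\partial K}\ell^{-n}h\,d\cH\ls n|Q|,\qquad\int_{\partial K}\ell\kappa h^{-n}\,d\cH\ls n|Q^\circ|.
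\end{equation}
Since $n\int_0^1r^{n-1}\ell(rx)^{-(n+1)}dr=\ell(x)^{-n}$, the second inequality follows from \eqref{eq:cone}. For the first, let $x\in\partial K$ with $f(x)>0$, and set $\lambda=V(x)/\ell(x)\gr1$.
For $0\ls r\ls1$,
\begin{equation}\label{eq:ray}
\ell(rx)\ls V(rx)\ls1-r+r\lambda\ell(x)\ls\lambda\,\ell(rx).
\end{equation}
Hence $n\int_0^1r^{n-1}f(rx)\,dr\gr\lambda^{-(n+1)}\ell(x)^{-n}=f(x)\ell(x)$, and we apply \eqref{eq:cone} again.

For the third inequality, note that the Gauss map is injective on the set of normal points with $\kappa>0$. By the area formula, it carries $\kappa\,d\cH$ to the spherical measure on its image (see \cite{Hug}).
Therefore the map $x\mapsto\xi=u(x)/h(x)\in\partial K^\circ$ carries $\kappa h^{-n}d\cH$ to the measure $\langle\xi,u^\circ(\xi)\rangle\,d\cH$ on a part of $\partial K^\circ$, where $u^\circ$ is the outer unit normal of $K^\circ$.
Almost everywhere on this part we have $u^\circ(\xi)=x/|x|$. Since $\langle\xi,x\rangle=1$, this gives $\ell(x)\langle\xi,u^\circ(\xi)\rangle=\langle\xi+w,u^\circ(\xi)\rangle$.
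The last function is non-negative on all of $\partial K^\circ$, because $0\in K^\circ+w$, and its integral over $\partial K^\circ$ equals $n|Q^\circ|$. This proves \eqref{eq:three}.

Now we write
$$f^q\kappa^{\frac1{n+1}}=(f\ell h)^q\,(\ell^{-n}h)^{\frac1{n+1}}\,(\ell\kappa h^{-n})^{\frac1{n+1}}.$$
By H\"older's inequality, \eqref{eq:three} and the Blaschke--Santal\'o inequality,
$${\rm as}(\mu)\ls n\,(|Q||Q^\circ|)^{\frac1{n+1}}\ls n\omega_n^{\frac2{n+1}}.$$

Suppose that equality holds. Equality in H\"older's inequality forces $f>0$ almost everywhere on $\partial K$. Equality in the first part of \eqref{eq:three} forces $\mu(K_0)=1$.
It also forces $\lambda=1$ for almost every $x\in\partial K$, because the last inequality in \eqref{eq:ray} is strict when $\lambda>1$ and $r<1$. By \eqref{eq:ray}, $f=\ell^{-(n+1)}$ almost everywhere on $K$.
This function is log-concave only if $w=0$. So $f={\bf 1}_K$ and $K=Q$, and equality in the Blaschke--Santal\'o inequality shows that $K$ is an ellipsoid.
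\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:critical}$]
The first inequality follows from Proposition~\ref{prop:limit}. The second, together with its equality case, is Proposition~\ref{prop:isoperimetric}.
\end{proof}

\footnotesize
\medskip

\noindent{\bf Keywords:} Cram\'er transform, log-concave measures, stochastic domination, Steiner symmetrization, random polytopes, affine surface area.

\smallskip

\noindent{\bf 2020 MSC:} Primary 60E15; Secondary 52A40, 52A22, 52A23, 60D05.

\end{document}
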